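# A short proof of global classical solvability for compressible Navier–Stokes flow with slip in an exterior domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Li and Lü proved that the barotropic Navier–Stokes system in a three-dimensional exterior domain with slip boundary condition has a global classical solution when the initial energy is small. Vacuum and large oscillations are allowed. We give a short proof of the full theorem. It rests on two scalar differential inequalities, used on time intervals of length one, and no boundary integral has to be estimated. We also prove the local theory, so only classical linear results are quoted.

## 1. Introduction

Let $\Omega=\mathbb R^3\setminus\overline D$ be an exterior domain, where $D$ is a bounded, simply connected domain with smooth boundary. Let $n$ be the outer unit normal of $\Omega$. We consider

$$
\begin{cases}
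\rho_t+\operatorname{div}(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\operatorname{div}u+\nabla P(\rho)=0,\\
u\cdot n=0,\quad \operatorname{curl}u\times n=0\quad\text{on }\partial\Omega,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad (\rho,u)\to(\rho_\infty,0)\ \text{ as }|x|\to\infty .
\end{cases}\tag{1}
$$

Here $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$, $2\mu+3\lambda\ge0$ and $\rho_\infty\ge0$. Write $\|\cdot\|_r$ for the norm of $L^r=L^r(\Omega)$. Integrals without limits are over $\Omega$. Put

$$
p=P(\rho)-P(\rho_\infty),\qquad G(\rho)=\rho\int_{\rho_\infty}^\rho\frac{P(s)-P(\rho_\infty)}{s^2}\,ds,\qquad C_0=\int\Big(\tfrac12\rho_0|u_0|^2+G(\rho_0)\Big),
$$

$$
V=\{v\in L^6:\ \nabla v\in L^2,\ v\cdot n=0\text{ on }\partial\Omega\}.
$$

When $\nabla v\in H^1$, the condition $v\in L^6$ is equivalent to $v\to0$ at infinity.

**Theorem.** *Let $q\in(3,6)$, $M>0$ and $\bar\rho\ge\rho_\infty+1$. There is $\varepsilon>0$, depending only on $\mu,\lambda,a,\gamma,\bar\rho,\Omega,M$, with the following property. Suppose that*

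$$
\rho_0-\rho_\infty,\ p_0\in H^2\cap W^{2,q},\qquad u_0\in V,\quad \nabla u_0\in H^1,\quad \operatorname{curl}u_0\times n|_{\partial\Omega}=0,\tag{2}
$$

$$
-\mu\Delta u_0-(\mu+\lambda)\nabla\operatorname{div}u_0+\nabla p_0=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2,\tag{3}
$$

*where $p_0=P(\rho_0)-P(\rho_\infty)$. Suppose also that $0\le\rho_0\le\bar\rho$, $\|\nabla u_0\|_2\le M$ and $C_0\le\varepsilon$. Then (1) has a unique global classical solution with $0\le\rho\le2\bar\rho$ and*

$$
\begin{cases}
\rho-\rho_\infty,\ p\in C([0,\infty);H^2\cap W^{2,q}),\\
\nabla u\in C([0,\infty);H^1)\cap L^\infty_{\rm loc}(0,\infty;W^{2,q}),\\
\nabla u_t\in L^\infty_{\rm loc}(0,\infty;H^1)\cap H^1_{\rm loc}(0,\infty;L^2),\\
\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2).
\end{cases}\tag{4}
$$

*Moreover,*

$$
\lim_{t\to\infty}\big(\|\rho-\rho_\infty\|_r+\|\rho^{1/8}u\|_4+\|\nabla u\|_2\big)=0\tag{5}
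$$

*for $2<r<\infty$ if $\rho_\infty>0$, and for $\gamma<r<\infty$ if $\rho_\infty=0$.*

This is Theorem 1.1 of Cai–Li–Lü [4], without their extra assumption that $\rho_0\in L^{3/2}$ when $\rho_\infty=0$.

### Previous results

Huang, Li and Xin [9] proved the theorem in $\mathbb R^3$, building on Hoff's estimates for the effective viscous flux and the material acceleration [8]. Cai and Li [3] treated bounded domains with slip, and [4] treats exterior domains.

The proof in [4] runs a simultaneous bootstrap on the density, two time-weighted energies and $\int\rho|u|^3$. It also needs a space-time $L^4$ bound for the pressure, an initial-layer analysis and Zlotnik's lemma. Its main difficulty is a group of boundary integrals containing derivatives of the flux. The later three-dimensional results of Xie–Xu–Zhang [13] in exterior domains and Xu–Zhong [14] in bounded domains keep the coupled bootstrap, the time weights and the boundary integrals. I know of no simpler proof of the theorem in the literature.

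### What is new

1. **The acceleration estimate has no boundary integrals.** We differentiate the weak formulation and subtract the same formulation with a different tangent test field. This gives identity (16), whose right side is handled by Hölder's inequality.
2. **The only bootstrap hypothesis is $\rho\le2\bar\rho$.** The higher energies need only be bounded, not small. Smallness comes from the basic energy through the single interpolation (19). This removes the time weights, the initial layer, $\int\rho|u|^3$ and the space-time pressure estimate from the global argument, including the proof of (5).
3. **One linear lemma and one ODE give the higher regularity.** The same lemma gives local existence. Local existence and the logarithmic gradient inequality are stated without proof in [4]; both are proved here.

Several ingredients are borrowed. A tangent correction of the acceleration appears in [3], and the field $w$ below is used as a test field in two dimensions by Fan–Jiang–Li–Lü [6]. Restarting at a time of small dissipation goes back to Leray [10]. Yu and Zhao [15] used a piecewise-in-time argument, with time weights, in a cuboid. Dividing a differential inequality by a power of its unknown is the device of Foias–Guillopé–Temam [7]. The logarithmic Gronwall argument follows [2, 9], and the local iteration follows the approach of Cho–Choe–Kim [5].

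## 2. Tools

Put $\nu=2\mu+\lambda>0$ and

$$
\mathcal E(v,\phi)=\int\big(\nu\operatorname{div}v\operatorname{div}\phi+\mu\operatorname{curl}v\cdot\operatorname{curl}\phi\big).
$$

We use the Sobolev and Gagliardo–Nirenberg inequalities freely. In particular, $\|f\|_6\le C\|\nabla f\|_2$ for $f\in L^6$, and $\|f\|_\infty\le C\|f\|_2^{1/4}\|f\|_{W^{1,6}}^{3/4}$. We quote three linear facts.

**(A)** For $v\in V$ we have $\|\nabla v\|_2^2\le C\mathcal E(v,v)$, since the first Betti number of $\Omega$ vanishes [12].

**(B)** Let $k\ge0$ and $r,s\in[2,6]$. Suppose $v\in L^s$, $\operatorname{div}v,\operatorname{curl}v\in W^{k,r}$, and either $v\cdot n=0$ or $v\times n=0$ on $\partial\Omega$. Then

$$
\|\nabla v\|_{W^{k,r}}\le C\big(\|\operatorname{div}v\|_{W^{k,r}}+\|\operatorname{curl}v\|_{W^{k,r}}+\|v\|_s\big).
$$

This is div–curl regularity in bounded domains [1], patched by a cutoff with the Calderón–Zygmund estimate in $\mathbb R^3$.

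**(C)** The orthogonal projection $\mathbb Q$ of $L^2$ onto the closure of $\nabla H^1$ satisfies $\|\mathbb Qh\|_r\le C\|h\|_r$ for $h\in L^2\cap L^r$ and $1<r<\infty$ [11].

**Lemma 1.** *Let $v\in V$ and $\pi,h\in L^2$ satisfy*

$$
\mathcal E(v,\phi)-\int\pi\operatorname{div}\phi=-\int h\cdot\phi\qquad(\phi\in V\cap L^2).
$$

*Put $\Phi=\nu\operatorname{div}v-\pi$. Then $\nabla\Phi=\mathbb Qh$, $h=\nabla\Phi-\mu\operatorname{curl}\operatorname{curl}v$, and $\operatorname{curl}v\times n=0$ on $\partial\Omega$. For $k=0,1$ and $2\le r\le6$,*

$$
\|\Phi\|_{W^{k+1,r}}+\|\operatorname{curl}v\|_{W^{k+1,r}}\le C\big(\|h\|_{W^{k,r}}+\|\nabla v\|_2+\|\pi\|_2\big),\tag{6}
$$

$$
\|\nabla v\|_{W^{k+1,r}}\le C\big(\|h\|_{W^{k,r}}+\|\pi\|_{W^{k+1,r}}+\|\nabla v\|_2+\|\pi\|_2\big).\tag{7}
$$

*Proof.* Taking $\phi=\nabla\psi$, with $\psi\in H^2$ and $\partial_n\psi=0$, gives $\int\Phi\Delta\psi=-\int h\cdot\nabla\psi$. Let $\tilde\Phi\in H^1$ solve

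$$
(\tilde\Phi,\psi)_{H^1}=\int(\Phi\psi+h\cdot\nabla\psi)\qquad(\psi\in H^1).
$$

Then $\tilde\Phi-\Phi$ is orthogonal to the range of $1-\Delta$ with Neumann condition, which is all of $L^2$. Hence $\Phi=\tilde\Phi\in H^1$ and $\nabla\Phi=\mathbb Qh$.

The hypothesis now reads $\mu\int\operatorname{curl}v\cdot\operatorname{curl}\phi=\int(\nabla\Phi-h)\cdot\phi$. This gives the equation and the boundary condition. The field $h-\nabla\Phi$ is tangent and divergence free, and its curl is $\operatorname{curl}h$. So (C) and (B) bound it, and therefore $\nabla\Phi$, in $W^{k,r}$ by $C\|h\|_{W^{k,r}}$. Apply (B) to $\operatorname{curl}v$, and then to $v$. ∎

**Lemma 2.** *Let $v\in V$ with $\nabla v\in W^{1,6}$, and put $\beta=1+\|\operatorname{div}v\|_\infty+\|\operatorname{curl}v\|_\infty+\|\nabla v\|_2+\|\nabla v\|_6$. Then*

$$
\|\nabla v\|_\infty\le C\beta\log(e+\|\nabla v\|_{W^{1,6}}).
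$$

*Proof.* For $\xi\in D$ near the boundary, put $d(\xi)=\operatorname{dist}(\xi,\Omega)$, $\xi^*=\xi-2d\nabla d$ and $Q=\mathrm{Id}-2\nabla d\otimes\nabla d$. Extend $v$ to $D$ by $\chi(\xi)Qv(\xi^*)$, where $\chi$ is a cutoff supported in a collar and equal to $1$ on $\partial D$. The traces match because $v\cdot n=0$.

We have $\nabla\xi^*=Q+O(d)$ and $\|v\|_\infty\le C\beta$. Conjugation by the orthogonal matrix $Q$ preserves the trace of a matrix and the norm of its antisymmetric part. Therefore

$$
|\operatorname{div}v|+|\operatorname{curl}v|\le C\beta+C\chi\,d\,|\nabla v(\xi^*)|\quad\text{in }D.
$$

Let $\eta_\delta$ be a standard mollifier. Since $\Delta=\nabla\operatorname{div}-\operatorname{curl}\operatorname{curl}$, the function $\eta_\delta*\nabla v$ is the convolution of $(\operatorname{div}v,\operatorname{curl}v)$ with second derivatives of the Newtonian potential of $\eta_\delta$. These kernels are $O((\delta+|x|)^{-3})$. For $x\in\Omega$ we have $d(\xi)\le|x-\xi|$, and $|x|^{-2}\in L^{6/5}_{\rm loc}$. Split the convolution at distance $1$ and use Cauchy–Schwarz on the far part. This gives

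$$
|\eta_\delta*\nabla v(x)|\le C\beta\log(e/\delta)+C\|\nabla v\|_6+C\|\nabla v\|_2\qquad(x\in\Omega,\ \delta\le1).
$$

For $\delta\le\delta_0(\Omega)$, every $x_0\in\Omega$ lies in the closure of a ball $B(x,\delta)\subset\Omega$. Morrey's inequality gives $|\nabla v(x_0)-\eta_\delta*\nabla v(x)|\le C\delta^{1/2}\|\nabla v\|_{W^{1,6}}$. Take $\delta=\delta_0(e+\|\nabla v\|_{W^{1,6}})^{-2}$. ∎

Write $\dot f=f_t+u\cdot\nabla f$. Let $W=\{\phi\in V:\sqrt{\rho_0}\phi\in L^2\}$, with $\|\phi\|_W^2=\|\nabla\phi\|_2^2+\|\sqrt{\rho_0}\phi\|_2^2$. The following local result needs no smallness. It is proved in Section 5.

**Proposition 3.** *Assume (2), (3), $\rho_0\ge0$ and $u_0\in W$. Then (1) has a classical solution on a maximal interval $[0,T^*)$ such that, for $0<\tau<T<T^*$,*

$$
\begin{gathered}
\rho-\rho_\infty,\ p\in C([0,T];H^2\cap W^{2,q}),\qquad \nabla u\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
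u,\ tu_t\in H^1(0,T;W),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
\nabla u\in L^\infty(\tau,T;H^2\cap W^{2,q}),\qquad \nabla u_t\in L^\infty(\tau,T;H^1).
\end{gathered}\tag{8}
$$

*The space $W$ is unchanged if $\rho_0$ is replaced by $\rho(t)$. Any solution in the class (4) with the same data coincides with this one. If $T^*<\infty$, then*

$$
\mathcal N(t)=\|\rho-\rho_\infty\|_{H^1\cap W^{1,6}}+\|\nabla u\|_{H^1}+\|\sqrt\rho\,u\|_2+\|\sqrt\rho\,\dot u\|_2\tag{9}
$$

*is unbounded as $t\uparrow T^*$.*

## 3. The density bound

**Proposition 4.** *Under the hypotheses of the Theorem, with $\varepsilon$ small, let $T<T^*$. If $\rho\le2\bar\rho$ on $[0,T]$, then $\rho\le\frac32\bar\rho$ on $[0,T]$.*

In this section $\varepsilon\le1$, and all constants depend only on $\mu,\lambda,a,\gamma,\bar\rho,\Omega,M$. The letter $I$ denotes any subinterval of $[0,T]$ of length at most $1$.

With the convention $(\nabla u)_{ij}=\partial_ju_i$, put

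$$
F=\nu\operatorname{div}u-p,\qquad\omega=\operatorname{curl}u,\qquad S=F\,\mathrm{Id}+\mu(\nabla u-\nabla u^{\mathsf T}).
$$

Then $S:\nabla\phi=\sum S_{ij}\partial_j\phi_i=F\operatorname{div}\phi+\mu\,\omega\cdot\operatorname{curl}\phi$. The momentum equation and the slip condition give

$$
\int\rho\dot u\cdot\phi+\int S:\nabla\phi=0\qquad(\phi\in W).\tag{10}
$$

The flow of $u$ preserves $\Omega$, so

$$
\frac d{dt}\int f=\int(\dot f+f\operatorname{div}u),\qquad \frac d{dt}\int\rho f=\int\rho\dot f.
$$

We also use $(\nabla\phi)^{\boldsymbol\cdot}=\nabla\dot\phi-\nabla\phi\nabla u$ and $\dot p=-\gamma P\operatorname{div}u$.

### Step 1. Energy

Take $\phi=u$ in (10) and use $\dot G+G\operatorname{div}u=-p\operatorname{div}u$. This gives

$$
\int\Big(\tfrac12\rho|u|^2+G\Big)+\int_0^t\mathcal E(u,u)=C_0.
$$

The derivative $G'(\rho)=\int_{\rho_\infty}^\rho P'(s)s^{-1}ds$ has the sign of $p$, and $|G'|\ge|p|/(2\bar\rho)$ on $[0,2\bar\rho]$. Comparing derivatives gives $p^2\le CG$ there. Put $y=\int(F^2/\nu+\mu|\omega|^2)$. By (A),

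$$
\|\sqrt\rho u\|_2^2+\|G\|_1+\|p\|_2^2+\int_0^T\|\nabla u\|_2^2\,dt+\int_Iy\,dt\le CC_0.\tag{11}
$$

### Step 2. Tangent test fields

Extend $n$ to a smooth compactly supported field, and let $K=\Omega\cap\operatorname{supp}n$. Define

$$
B\phi=(\phi\cdot\dot n)\,n,\qquad\text{where }\dot n=u\cdot\nabla n.
$$

If $\phi\cdot n=0$ on $\partial\Omega$, differentiation along boundary trajectories gives $\dot\phi\cdot n+\phi\cdot\dot n=0$ there. Thus **$\dot\phi+B\phi$ is tangent whenever $\phi$ is**. In particular, the field

$$
w=\dot u+b,\qquad b=Bu,
$$

is tangent. Put $z=\int\rho|w|^2$.

By (8), both $\phi=u$ and $\phi=w$ satisfy $\phi\in H^1(\tau,T;W)$ and $\nabla\phi\in L^\infty(\tau,T;H^1)$. Hence $\dot\phi+B\phi\in L^2(\tau,T;W)$. Also $S\in W^{1,\infty}(\tau,T;H^1)$. This justifies all the computations below.

We measure errors by the function $U=|\nabla u|+|p|+1_K|u|$. The field $b$ is quadratic in $u$, with smooth compactly supported coefficients. Therefore

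$$
\begin{gathered}
|S|\le CU,\qquad |B\phi|\le C1_K|u||\phi|,\qquad |\nabla(B\phi)|\le CU(|\nabla\phi|+1_K|\phi|),\\
|\nabla b|\le CU^2,\qquad|\dot b|\le C1_K(|u||\dot u|+|u|^3),\qquad\|b\|_2\le C\|\nabla u\|_2^2.
\end{gathered}\tag{12}
$$

It follows that, pointwise,

$$
\dot F=\nu\operatorname{div}w+O(U+U^2),\qquad\dot\omega=\operatorname{curl}w+O(U^2).\tag{13}
$$

By (A) and (11), $\|U\|_2^2\le C(1+y)$. Estimate (6) with $h=\rho\dot u$ controls $F$ and $\omega$ in $H^1\subset L^6$. Since $\|p\|_6\le C$, (B) then gives

$$
\|U\|_6\le C\big(\|\sqrt\rho\dot u\|_2+(1+y)^{1/2}\big).
$$

### Step 3. The first differential inequality

Take $\phi=w$ in (10). Use (13) and $2\dot u\cdot w=|\dot u|^2+|w|^2-|b|^2$ to obtain

$$
y'+\|\sqrt\rho\dot u\|_2^2+z\le C\big(\|U\|_2^2+\|U\|_3^3+\|b\|_2^2\big).
$$

Since $\|U\|_3^3\le\|U\|_2^{3/2}\|U\|_6^{3/2}$, Young's inequality gives

$$
y'+z\le C(1+y)^3.\tag{14}
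$$

Let $y_0\ge1$ be a bound for $y(0)$ of the form $C(1+M^2)$. By (14), there is $\tau_0\in(0,1]$ such that $y(s)\le y_0$ implies $y\le2y_0$ on $[s,s+\tau_0]\cap[0,T]$. By (11), every subinterval of $[0,T]$ of length $\tau_0$ contains a time $s$ with $y(s)\le C\varepsilon/\tau_0$. Choose $\varepsilon$ so that this is at most $1$. Then $y\le2y_0$ on $[0,T]$.

Put $Z=1+z$. Integrating (14), and using $\|U\|_4\le\|U\|_2^{1/4}\|U\|_6^{3/4}$, we get

$$
\|U\|_2+\|u\|_6+\int_IZ\,dt\le C,\qquad\|\sqrt\rho\dot u\|_2+\|U\|_6\le CZ^{1/2},\qquad\|U\|_4^2\le CZ^{3/4}.\tag{15}
$$

### Step 4. The second differential inequality

Let $\phi$ be $u$ or $w$. Differentiating (10) in time gives

$$
\int\rho\ddot u\cdot\phi+\int\dot S:\nabla\phi+\Big[\int\rho\dot u\cdot\dot\phi+\int S:\nabla\dot\phi\Big]=\int S:\big(\nabla\phi\nabla u-\operatorname{div}u\,\nabla\phi\big).
$$

Since $\dot\phi+B\phi$ is admissible in (10), we may replace $\dot\phi$ by $-B\phi$ in the bracket. Thus

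$$
\int\rho\ddot u\cdot\phi+\int\dot S:\nabla\phi=\int\rho\dot u\cdot B\phi+\int S:\big(\nabla(B\phi)+\nabla\phi\nabla u-\operatorname{div}u\,\nabla\phi\big).\tag{16}
$$

Insert $\ddot u=\dot w-\dot b$ and use (12) and (13):

$$
\Big|\int\rho\dot w\cdot\phi+\mathcal E(w,\phi)\Big|\le C\int(U+U^2)(|\nabla\phi|+1_K|\phi|)+C\int_K\big(\rho|\dot u||u|+|u|^3\big)|\phi|.
$$

As $K$ is bounded, $\|\phi\|_{L^2(K)}+\|\phi\|_{L^3(K)}\le C\|\nabla\phi\|_2$. Hölder's inequality and (15) therefore give

$$
\Big|\int\rho\dot w\cdot\phi+\mathcal E(w,\phi)\Big|\le CZ^{3/4}\|\nabla\phi\|_2.\tag{17}
$$

Put $N=1+\|\nabla\dot u\|_2$. By (12) and (15), $N\le\|\nabla w\|_2+CZ^{3/4}$. Taking $\phi=w$ in (17) and using (A), we find, for some $c>0$,

$$
Z'+cN^2\le CZ^{3/2}.\tag{18}
$$

### Step 5. The flux is small in $L^1(I;L^\infty)$

Divide (18) by $Z^{4/3}$:

$$
-3(Z^{-1/3})'+cN^2Z^{-4/3}\le CZ^{1/6}.
$$

Since $0<Z^{-1/3}\le1$, (15) gives $\int_IN^2Z^{-4/3}\,dt\le C$. This bound does not involve the initial value of $Z$.

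By (6), $\|F\|_{W^{1,6}}+\|\omega\|_{W^{1,6}}\le CN$. Hence

$$
\|F\|_\infty\le Cy^{1/8}N^{3/4}=C\,y^{1/8}\,(N^2Z^{-4/3})^{3/8}\,Z^{1/2}.\tag{19}
$$

The three exponents add up to $1$. Hölder's inequality in time, with (11) and (15), yields

$$
\int_I\|F\|_\infty\,dt\le C_1\varepsilon^{1/8}.
$$

### Step 6. Conclusion

Along a trajectory on which $\rho>0$, we have $\nu\frac d{dt}\log\rho=-p-F$. Also $p\ge a$ wherever $\rho\ge\bar\rho\ge\rho_\infty+1$.

Suppose that $\rho>\bar\rho$ at time $t$ on some trajectory. Let $s<t$ be the last earlier time at which $\rho=\bar\rho$ on it. Then

$$
\nu\log\frac{\rho(t)}{\bar\rho}\le-a(t-s)+C_1\varepsilon^{1/8}(1+t-s).
$$

If $C_1\varepsilon^{1/8}\le\min\{a,\nu\log\frac32\}$, this gives $\rho(t)\le\frac32\bar\rho$. Proposition 4 is proved. ∎

## 4. Proof of the Theorem

The function $\|\rho(t)\|_\infty$ is continuous. So Proposition 4 shows that $\rho\le\frac32\bar\rho$, and all estimates of Section 3 hold, on $[0,T^*)$. From now on constants may depend on the data, but not on time.

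**Uniform bounds.** By (18), $(Z^{1/2})'\le CZ$. With (15), this gives $Z^{1/2}(t)\le Z^{1/2}(s)+C$ for $0<s<t\le s+1$. If $t\le1$, let $s\to0$, noting that $Z$ is bounded near $0$ by (8). If $t>1$, average over $s\in(t-1,t)$. In both cases $Z(t)\le C$. Now (15) and (18) give

$$
Z+\|\sqrt\rho\dot u\|_2+\|\nabla u\|_2+\|\nabla u\|_6+\|u\|_\infty+\|\sqrt\rho u_t\|_2+\int_IN^2\,dt\le C.\tag{20}
$$

**Global existence.** Put $\Lambda=e+\|\nabla\rho\|_2+\|\nabla\rho\|_6$. By (7),

$$
\|\nabla u\|_{H^1}\le C\Lambda,\qquad\|\nabla u\|_{W^{1,6}}\le C(N+\Lambda).
$$

By Step 5, $\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le CN$. Lemma 2 then gives

$$
\|\nabla u\|_\infty\le CN\log(N+\Lambda)\le CN^2\log\Lambda.
$$

Differentiating the continuity equation in $x$, we obtain

$$
\Lambda'\le C\|\nabla u\|_\infty\Lambda+C\|\nabla^2u\|_2+C\|\nabla^2u\|_6\le CN^2\Lambda\log\Lambda.
$$

By (20), $\log\log\Lambda(t)\le C(1+t)$. Also $\|\rho_t\|_2\le C\Lambda$. Hence the quantity (9) is bounded on bounded time intervals, and $T^*=\infty$. Uniqueness and (4) follow from Proposition 3 and (20).

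**Decay of the velocity.** By (20),

$$
\Big|\frac d{dt}\|\nabla u\|_2^2\Big|\le C\|\nabla u\|_2\big(\|\nabla\dot u\|_2+\|\nabla u\|_4^2\big)\le CN\|\nabla u\|_2.
$$

By (11) and (20), the integrals over $[t,t+1]$ of $\|\nabla u\|_2^2$ and of the absolute value of its derivative both tend to zero. Thus $\|\nabla u\|_2\to0$. Consequently $\int\rho^{1/2}|u|^4\le\|\sqrt\rho u\|_2\|u\|_6^3\to0$.

**Decay of the density.** By (10) and (12), $|\int\rho w\cdot u|\le C\|\nabla u\|_2$. By (17) with $\phi=u$,

$$
\frac d{dt}\int\rho w\cdot u=z-\int\rho w\cdot b+\int\rho\dot w\cdot u=z+O(N\|\nabla u\|_2).
$$

Therefore $\int_t^{t+1}z\to0$. Since $z'\le C$ by (18) and (20), it follows that $z\to0$. Lemma 1 now gives

$$
\|F\|_6\le C\|\nabla F\|_2\le C\|\rho\dot u\|_2\le C(z^{1/2}+\|b\|_2)\to0.
$$

Since $F$ is bounded in $L^2$ and $\nabla u$ is bounded in $L^6$, both tend to zero in $L^4$. So does $p=\nu\operatorname{div}u-F$.

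If $\rho_\infty>0$, then $|\rho-\rho_\infty|\le C|p|$, and $p$ is bounded in $L^2\cap L^\infty$. If $\rho_\infty=0$, then $p=a\rho^\gamma=(\gamma-1)G$ is bounded in $L^1\cap L^\infty$. Interpolation gives (5) in both cases. ∎

## 5. Local theory: proof of Proposition 3

This section does not use the estimates of Sections 3 and 4. We abbreviate $L^r(0,T;E)$ to $L^r_tE$, and similarly for $C_t$ and $H^1_t$. Let $Y$ be the Banach algebra $H^1\cap W^{1,6}$.

### 5.1. A linear lemma

Let $\rho\ge0$ and a tangent field $v$ be bounded, with $\rho_t+\operatorname{div}(\rho v)=0$ and $\rho(0)=\rho_0$. For $\phi(t)\in V$ of bounded support, the transport formula gives

$$
\Big|\|(\sqrt\rho\phi)(t)\|_2-\|(\sqrt\rho\phi)(s)\|_2\Big|\le\int_s^t\big(\|\sqrt\rho\phi_t\|_2+C\|\nabla\phi\|_2\big).\tag{21}
$$

The standard cutoffs $\chi(x/R)\phi$ converge to $\phi$ in $V$, and in $W$ if $\phi\in W$. So (21) holds without the support condition, and finiteness of one norm on the left implies finiteness of the other. In particular, $\|\nabla\phi\|_2+\|\sqrt{\rho(t)}\phi\|_2$ is equivalent to $\|\phi\|_W$, uniformly on $[0,T]$.

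Put $m(\psi,\phi)=\int\rho\psi\cdot\phi$. A prime on a form denotes its time derivative with fixed arguments. Thus $m'(\psi,\phi)=\int\rho v\cdot\nabla(\psi\cdot\phi)$, and $|m'(\phi,\phi)|\le C\|\sqrt\rho\phi\|_2\|\phi\|_W$.

**Lemma 5.** *Let $A(t)$ be bounded bilinear forms on $W$, absolutely continuous in $t$, with $\|A'\|\in L^2(0,T)$. Suppose that, for some $k\in L^1(0,T)$ and every $\delta>0$,*

$$
\begin{aligned}
|A(\phi,\phi)-\mathcal E(\phi,\phi)|&\le C\|\sqrt\rho\phi\|_2\|\phi\|_W,\\
|A'(\psi,\phi)|&\le\delta\|\phi\|_W^2+C_\delta k(t)\big(\|\psi\|_W^2+\|\sqrt\rho\phi\|_2^2\big).
\end{aligned}\tag{22}
$$

*Let $f\in H^1_tW'$ and $\psi_0\in W$ satisfy $|f(\phi)-A(\psi_0,\phi)|\le\Gamma\|\sqrt{\rho_0}\phi\|_2$ at $t=0$. Then the problem*

$$
m(\psi_t,\cdot)+A(\psi,\cdot)=f,\qquad\psi(0)=\psi_0
$$

*has a solution with*

$$
\|\sqrt\rho\psi_t\|_{L^\infty_tL^2}+\|\psi\|_{L^\infty_tW}+\|\psi_t\|_{L^2_tW}\le C\big(\Gamma+\|\psi_0\|_W+\|f'\|_{L^2_tW'}\big).
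$$

*Besides $\mu,\lambda,\Omega$, the constant depends only on the constants in (22) and on upper bounds for $T$, $\|k\|_{L^1}$, $\rho$ and $|v|$.*

The second condition in (22) always holds with $k=\|A'\|^2$. A sharper choice of $k$ serves only to control the constant.

*Proof.* Choose increasing finite-dimensional spaces $W_j\ni\psi_0$ with dense union in $W$. Solve the Galerkin ODE in $W_j$, with $m$ replaced by the positive definite form $m_j=m+j^{-1}(\cdot,\cdot)_W$. Testing with $\psi_t$ at $t=0$ gives $m_j(\psi_t,\psi_t)|_{t=0}\le\Gamma^2$. Differentiating the ODE and testing with $\psi_t$ gives

$$
\frac12\frac d{dt}m_j(\psi_t,\psi_t)+\big(A+\tfrac12m'\big)(\psi_t,\psi_t)+A'(\psi,\psi_t)=f'(\psi_t).
$$

By (A) and (22), the quantity $E=m_j(\psi_t,\psi_t)+\|\psi\|_W^2$ satisfies

$$
E'+c\|\psi_t\|_W^2\le C(1+k)E+C\|f'\|_{W'}^2.
$$

Apply Gronwall's lemma and pass to a weak limit in $H^1_tW$. ∎

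### 5.2. Existence and uniqueness of strong solutions

Call a solution *strong* if

$$
\rho-\rho_\infty\in C_tY,\qquad u\in H^1_tW,\qquad\sqrt\rho u_t\in L^\infty_tL^2,\qquad\nabla u\in L^\infty_tH^1\cap L^2_tY.
$$

In the construction, constants depend on the data only through an upper bound for $\mathcal N(0)$, with the last term of (9) read as $\|g\|_2$.

Put $[v]=\|v\|_W+\|v\|_\infty+\|\nabla v\|_3$. Let $\mathcal K$ be the set of $v\in H^1_tW$ such that

$$
\sup_t\,[v]\le[u_0]+1,\qquad\|v_t\|_{L^2_tW}+\|\nabla v\|_{L^\infty_tH^1}+\|\nabla v\|_{L^2_tY}\le R.
$$

This set contains $0$ and is closed in $L^2_tW$. Take $T\le1$ so small, in terms of $R$, that $\int_0^T(\|\nabla v\|_Y+\|v_t\|_W^{4/3})\,dt\le1$ on $\mathcal K$. For $v\in\mathcal K$ we solve, with data $(\rho_0,u_0)$,

$$
\rho_t+\operatorname{div}(\rho v)=0,\qquad\int\rho(u_t+v\cdot\nabla u)\cdot\phi+\mathcal E(u,\phi)=\int p\operatorname{div}\phi\quad(\phi\in W).\tag{23}
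$$

**The map $v\mapsto u$ preserves $\mathcal K$.** The method of characteristics gives $\rho\ge0$ with $\|\rho-\rho_\infty\|_{C_tY}\le C$. Hence $\|p\|_Y+\|\rho_t\|_3+\|p_t\|_2\le C$. These constants do not depend on $R$.

For $A(\psi,\phi)=\mathcal E(\psi,\phi)+\int\rho(v\cdot\nabla\psi)\cdot\phi$, we have

$$
|A'(\psi,\phi)|\le C\|\psi\|_W\big(\|\phi\|_W+\|v_t\|_W\|\sqrt\rho\phi\|_2^{1/2}\|\phi\|_W^{1/2}\big).
$$

So (22) holds with $k=1+\|v_t\|_W^{4/3}$. By (3), the condition at $t=0$ holds with $\Gamma=\|g+\sqrt{\rho_0}\,v(0)\cdot\nabla u_0\|_2\le C$.

Lemma 5 now gives $u$. Lemma 1, first with $r=2$ and then with $r=6$, gives the slip condition and

$$
\|\sqrt\rho u_t\|_{L^\infty_tL^2}+\|u_t\|_{L^2_tW}+\|\nabla u\|_{L^\infty_tH^1}+\|\nabla u\|_{L^2_tY}\le C_2,
$$

with $C_2$ independent of $R$. Fix $R=C_2$. Then $\|u-u_0\|_W\le CT^{1/2}$, and interpolation gives $[u-u_0]\le CT^{1/4}$. Hence $u\in\mathcal K$ for small $T$.

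**Contraction.** Take two triples $(\rho_i,u_i,v_i)$ satisfying (23). Write $\tilde\rho=\rho_1-\rho_2$, and similarly for the other differences. Put $\eta=\|\tilde v\|_{L^2_tW}$. The equation

$$
\tilde\rho_t+\operatorname{div}(\tilde\rho v_2)=-\operatorname{div}(\rho_1\tilde v)
$$

gives $\|\tilde\rho\|_2+\|\tilde p\|_2\le C\sqrt T\eta$.

If $\rho_\infty=0$, it also gives $\|\tilde\rho\|_{3/2}\le C\sqrt T\eta$, because $\|\operatorname{div}(\rho_1\tilde v)\|_{3/2}\le C\|\rho_1\|_{H^1}\|\nabla\tilde v\|_2$. If $\rho_\infty>0$, then $W\subset L^2\cap L^6$, because $\rho_\infty\|\phi\|_2\le\|\rho_0\phi\|_2+\|\rho_0-\rho_\infty\|_3\|\phi\|_6$. In both cases,

$$
\|\tilde\rho\,\tilde u\|_{6/5}\le C\sqrt T\eta\|\tilde u\|_W.
$$

Subtracting the momentum equations and testing with $\tilde u$ yields

$$
\begin{aligned}
\frac12\frac d{dt}\|\sqrt{\rho_1}\tilde u\|_2^2+\mathcal E(\tilde u,\tilde u)
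&=\int\Big(\tilde p\operatorname{div}\tilde u-\tilde\rho(\partial_tu_2+v_2\cdot\nabla u_2)\cdot\tilde u-\rho_1(\tilde v\cdot\nabla u_2)\cdot\tilde u\Big)\\
&\le C\sqrt T\eta(1+\|\partial_tu_2\|_W)\|\tilde u\|_W+T\|\tilde v\|_W^2+\frac CT\|\sqrt{\rho_1}\tilde u\|_2^2.
\end{aligned}
$$

By Young's inequality and Gronwall's lemma on $[0,T]$,

$$
\|\tilde u\|_{L^2_tW}\le C\sqrt T\,\|\tilde v\|_{L^2_tW}.\tag{24}
$$

So the map has a fixed point for a time $T$ that depends only on the bound for $\mathcal N(0)$. The fixed point is a strong solution.

**Uniqueness.** The proof of (24) uses only the following properties of the first triple: $\rho_1-\rho_\infty\in L^\infty_tY$, $v_1$ is bounded, $u_1,v_1\in L^\infty_tW$, $\sqrt{\rho_1}\partial_tu_1\in L^2_tL^2$, and $\sqrt{\rho_0}\,\tilde u(0)=0$. With $v_1=u_1$, these hold for every strong solution. By (21), they also hold for every solution in the class (4). Applying (24) with $v_i=u_i$ on successive short intervals proves uniqueness.

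### 5.3. Every strong solution satisfies (8)

Now $T$ is any finite time of existence, and constants may depend on the solution. Recall that $F=\nu\operatorname{div}u-p$.

**The density.** We claim that, for $r\in\{2,q\}$,

$$
\rho\dot u\in L^1_tW^{1,r}\quad\Longrightarrow\quad\rho-\rho_\infty,\ p\in C_tW^{2,r}.\tag{25}
$$

Let $X$ be the flow of $u$, and $J=\det\nabla X$. Since $\nabla u\in L^1_tY$, both $\nabla X-\mathrm{Id}$ and $\nabla(X^{-1})-\mathrm{Id}$ lie in $C_tY$, and $J$ is bounded above and away from zero. By the chain rule, composition with $X$ or $X^{-1}$ is bounded on $W^{2,r}$ and strongly continuous in $t$. In particular $F\circ X\in L^1_tW^{2,r}$, by (6).

We have $\rho\circ X=\rho_0J^{-1}$, $P\circ X=P(\rho_0)J^{-\gamma}$ and $\nu J_t=J\,(F+p)\circ X$. Hence $\Theta=J^\gamma-1$ solves

$$
\frac\nu\gamma\Theta_t=\big(F\circ X-P(\rho_\infty)\big)\Theta+F\circ X+p_0,\qquad\Theta(0)=0.
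$$

This is a linear ODE in the Banach algebra $W^{2,r}$, with coefficients integrable in time. So $\Theta\in C_tW^{2,r}$. The same then holds for $J^{-1}-1$ and $J^{-\gamma}-1$, which proves (25).

A strong solution has $\rho\dot u\in L^2_tH^1$, so (25) applies with $r=2$. Then (7) gives $\nabla u\in L^2_tH^2\cap H^1_tL^2\subset C_tH^1$. The equations $\dot\rho=-\rho\operatorname{div}u$ and $\dot p=-\gamma P\operatorname{div}u$ give

$$
\rho_t,\ p_t\in L^\infty_tH^1\cap H^1_tL^2.\tag{26}
$$

**Time regularity.** The momentum equation reads $m(u_t,\cdot)=\ell$, where

$$
\ell(\phi)=\int\big(p\operatorname{div}\phi-\rho(u\cdot\nabla u)\cdot\phi\big)-\mathcal E(u,\phi).
$$

We have $\ell'=\ell_1-A_1(u_t,\cdot)$, with

$$
\begin{aligned}
\ell_1(\phi)&=\int\big(p_t\operatorname{div}\phi-\rho_t(u\cdot\nabla u)\cdot\phi\big),\\
A_1(\psi,\phi)&=\mathcal E(\psi,\phi)+\int\rho(u\cdot\nabla\psi+\psi\cdot\nabla u)\cdot\phi.
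\end{aligned}
$$

Thus $\psi=tu_t\in L^2_tW$ solves

$$
\frac d{dt}m(\psi,\cdot)+A_1(\psi,\cdot)=\ell+t\ell_1,\qquad m(\psi,\cdot)|_{t=0}=0.\tag{27}
$$

By (26) and Hölder's inequality, $(\rho_tu\cdot\nabla u)_t\in L^2_tL^{6/5}$. Hence $\ell,\ell_1\in H^1_tW'$. Also $\|(\rho u)_t\|_3\le C(1+\|u_t\|_W)$ and $\|\rho\phi\|_3\le C\|\phi\|_W$, so

$$
\|A_1'\|+\|m''\|\le C(1+\|u_t\|_W)\in L^2(0,T).
$$

Finally, (3) gives $|\ell(\phi)|\le C\|\sqrt{\rho_0}\phi\|_2$ at $t=0$. Lemma 5 therefore applies with $A=A_1+m'$ and $\psi_0=0$. It gives a solution of (27) in $H^1_tW$.

This solution equals $tu_t$. Indeed, let $\zeta\in L^2_tW$ be their difference, and let $f\in C_c^\infty(0,T;W')$. Lemma 5, applied backward in time, gives $\phi\in H^1_tW$ with

$$
-m(\phi_t,\cdot)+A_1(\cdot,\phi)=f,\qquad\phi(T)=0.
$$

Testing the homogeneous equation for $\zeta$ with $\phi$ gives $\int_0^Tf(\zeta)\,dt=0$. So $\zeta=0$.

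We conclude that $\psi=tu_t\in H^1_tW$ and $\sqrt\rho\psi_t\in L^\infty_tL^2$. Apply Lemma 1 to (27), with $\pi=tp_t\in L^\infty_tH^1$ and

$$
h=(\rho\psi)_t+\rho(u\cdot\nabla\psi+\psi\cdot\nabla u)-\rho u_t+t\rho_t\,u\cdot\nabla u\in L^\infty_tL^2.
$$

This gives $t\nabla u_t\in L^\infty_tH^1$.

**The exponent $q$.** Put $\theta=\frac32-\frac3q<1$. Interpolation gives $\|\nabla u_t\|_q\le Ct^{-\theta}\|\nabla u_t\|_2^{1-\theta}$. This is integrable in time by Hölder's inequality, since $2\theta/(1+\theta)<1$. By the product rule,

$$
\|\rho\dot u\|_{H^1\cap W^{1,q}}\le C\big(\|u_t\|_W+\|\nabla u_t\|_q+\|\nabla u\|_Y\big).\tag{28}
$$

So (25) applies with $r=q$.

On $[\tau,T]$ the field $u_t$ is bounded in $W$, so (7) bounds $\nabla u$ in $Y$. The right side of (28) is then bounded there, and (7) gives $\nabla u\in L^\infty(\tau,T;H^2\cap W^{2,q})$. This proves (8).

By interpolation and Sobolev embedding, $\nabla\rho$, $\rho_t$, $u_t$ and $\nabla^2u$ are continuous on $\overline\Omega\times(0,T]$. Hence the solution is classical.

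**Continuation.** At any $t_0\in(0,T^*)$, the state $(\rho,u)(t_0)$ satisfies (2) and (3), with $g=-\sqrt\rho\,\dot u(t_0)$, and $u(t_0)\in W$. Suppose that $T^*<\infty$ and that $\mathcal N$ stays bounded as $t\uparrow T^*$. Then Section 5.2, applied at a time $t_0$ close to $T^*$, extends the solution beyond $T^*$ as a strong solution. By this subsection the extension satisfies (8), contradicting maximality. Proposition 3 is proved. ∎

## References

1. C. Amrouche and N. Seloula, *$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions*, Math. Models Methods Appl. Sci. 23 (2013), 37–92.
2. J. T. Beale, T. Kato and A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.
3. G. Cai and J. Li, *Existence and exponential growth of global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domains*, Indiana Univ. Math. J. 72 (2023); arXiv:2102.06348.
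4. G. Cai, J. Li and B. Lü, *Global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D exterior domains*, arXiv:2112.05586.
5. Y. Cho, H. J. Choe and H. Kim, *Unique solvability of the initial boundary value problems for compressible viscous fluids*, J. Math. Pures Appl. 83 (2004), 243–275.
6. X. Fan, S. Jiang, J. Li and B. Lü, *Global dynamics of large smooth solutions to the two-dimensional compressible Navier–Stokes system with Navier-slip boundary conditions*, arXiv:2611.20264.
7. C. Foias, C. Guillopé and R. Temam, *New a priori estimates for Navier–Stokes equations in dimension 3*, Comm. Partial Differential Equations 6 (1981), 329–359.
8. D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
9. X. Huang, J. Li and Z. Xin, *Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations*, Comm. Pure Appl. Math. 65 (2012), 549–585.
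10. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.
11. C. G. Simader and H. Sohr, *A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains*, in Mathematical Problems Relating to the Navier–Stokes Equation, World Scientific, 1992, 1–35.
12. W. von Wahl, *Estimating $\nabla u$ by $\operatorname{div}u$ and $\operatorname{curl}u$*, Math. Methods Appl. Sci. 15 (1992), 123–143.
13. M. Xie, S. Xu and Y. Zhang, *Nishida–Smoller type large solutions for the compressible Navier–Stokes equations with slip boundary conditions in 3D exterior domains*, arXiv:2504.01288.
14. L. Xu and X. Zhong, *Global well-posedness for the compressible Navier–Stokes equations in 3D bounded domains under a new smallness condition*, arXiv:2610.23091.
15. H. Yu and J. Zhao, *Global classical solutions to the 3D isentropic compressible Navier–Stokes equations in a bounded domain*, Nonlinearity 30 (2017), 361–381.
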